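\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbf{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}[1]{\left\langle #1 \right\rangle}

\title{A Dimension-Free Improvement of Henrici's Bound on the Distance to Normality}
\author{Claude}
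\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we compare the Frobenius distance $\nu(A)$ from an $n\times n$ matrix $A$
to the normal matrices with Henrici's departure from normality $\dep(A)$. The Schur form
gives $\nu(A)\le\dep(A)$. L\'aszl\'o conjectured that $\nu(A)^2\le(1-1/n)\dep(A)^2$, a bound
whose gain disappears as $n$ grows. We prove that $\nu(A)^2\le(1-c)\dep(A)^2$ for an absolute
constant $c>0$. Our main tool is a gradient inequality on the variety of normal matrices which is
uniform in the dimension and holds across the singular locus. We also record a short proof of
L\'aszl\'o's inequality, and show that it is sharp for no $n\ge3$. Finally, we extend the
dimension-free bound to Hilbert--Schmidt operators and to $\mathrm{II}_1$ factors.
\end{abstract}

\section{Introduction}

\subsection{Nearest Normal Matrices}

A complex $n\times n$ matrix is normal if it commutes with its adjoint. The normal matrices
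form a singular real algebraic cone $\CN\subset M_n(\BC)$, and the \emph{distance to normality}
of a matrix $A$ is
\begin{equation}
  \nu(A):=\min_{N\in\CN}\|A-N\|,
\end{equation}
where $\|\cdot\|$ is the Frobenius norm. Computing $\nu(A)$ is a non-convex optimization
problem \cite{Gabriel,Ruhe}; see \cite{Higham,NoferiniPoloni} for surveys and \cite{Bierly}
for a recent numerical method. A more accessible quantity is Henrici's
\emph{departure from normality} \cite{Henrici}, defined in terms of the eigenvalues of $A$ by
\begin{equation}
  \dep(A)^2:=\|A\|^2-\sum_{i=1}^n|\lambda_i|^2 .
\end{equation}
By Schur's theorem there is an orthonormal basis in which $A=D+T$, with $D$ diagonal and $T$
strictly upper triangular. Then $\dep(A)=\|T\|$, and since $D$ is normal we obtain Henrici's bound
$\nu(A)\le\dep(A)$. It is natural to ask how much is always lost in this estimate. For $n\ge2$, put
\begin{equation}
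  \kappa_n:=\sup_{A\in M_n(\BC)\setminus\CN}\frac{\nu(A)^2}{\dep(A)^2}\le 1 .
\end{equation}

L\'aszl\'o \cite{Laszlo} proved the lower bound $\nu(A)^2\ge\dep(A)^2/n$. The companion
conjecture $\kappa_n\le1-1/n$, which also goes back to him, was taken up by Barrlund
\cite{Barrlund}. Barrlund proved it for even $n$ and for $n=3,5,7$, found smaller constants
in a few low dimensions, and expected that it could be sharpened in other dimensions as well.
Every general upper bound for $\kappa_n$ that we know of tends to $1$. There are thus three
problems:
(i) to decide whether $\kappa_n\le 1-1/n$ for all $n$, and when equality holds;
(ii) to decide whether $\sup_n\kappa_n=1$, that is, whether Henrici's constant is the best one
valid in all dimensions; and
(iii) to compute $\sup_n\kappa_n$.
Our main result is the solution of the second problem. The first turns out to follow quickly
from a completion theorem for triangular matrices. We do not solve the third, for which we obtain only
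\begin{equation}\label{eqn-range}
  0.619<\frac1{3-2\log2}\le\sup_n\kappa_n\le1-2^{-34}.
\end{equation}
We have not tried to optimize the upper bound.

\subsection{Motivation from Invariant Theory}

The commutator $[A,A^*]$ is, up to a constant factor, the moment map for the conjugation action of
$U(n)$, and $\CN$ is its zero set. The number $\sum|\lambda_i|^2$ is the infimum of the squared
norm on the similarity orbit of $A$, the quantity studied by Kempf and Ness \cite{KempfNess}.
So $\kappa_n$ compares the distance to the zero set of a moment map with the drop in norm along a
complex orbit.

This point of view suggests why Henrici's bound should not be sharp. The smooth part of $\CN$
is coisotropic, and a linear calculation shows that at least half of the squared norm of $T$
is tangent to $\CN$ at $D$. The function $N\mapsto\|A-N\|^2$ on $\CN$ therefore has a large gradient
at $D$. However, a large gradient produces a large decrease only if one can follow it for a
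definite distance. The curvature of $\CN$ blows up wherever eigenvalues collide, and in high
dimensions they can cluster on many scales at once. Overcoming this is the main work of the paper.

\subsection{Summary of Results}

In Section \ref{sec-variety} we describe the tangent directions to $\CN$ and treat the first
problem. Proposition \ref{prop-laszlo} gives $\kappa_n\le 1-n/(n^2-n+2)$, which is less than
$1-1/n$ for $n\ge3$. Example \ref{ex-cycle} gives the lower bound in (\ref{eqn-range}).

In Section \ref{sec-gradient} we prove the main new estimate, the gradient inequality of
Theorem \ref{thm-gradient}. It implies Theorem \ref{thm-main}, which states that
$\kappa_n\le1-2^{-34}$ for every $n$. It also gives a dimension-free stability version of the
optimality condition of Gabriel and Ruhe.

Finally, in Section \ref{sec-operators} we pass to infinite dimensions, where a gain of order
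$1/n$ gives no information. Corollaries \ref{cor-hs} and \ref{cor-factor} extend Theorem
\ref{thm-main} to Hilbert--Schmidt operators and to elements of $\mathrm{II}_1$ factors.

\section{The Variety of Normal Matrices}\label{sec-variety}

\subsection{Tangent Directions}

We use the real inner product $\ev{X,Y}=\operatorname{Re}\Tr(X^*Y)$, and write $\|\cdot\|_1$ and
$\|\cdot\|_\infty$ for the trace norm and the operator norm. If $N$ is normal and $H$ is Hermitian, then
\begin{equation}\label{eqn-balance}
  \ev{N,[H,N]}=\Tr\left(H[N,N^*]\right)=0 .
\end{equation}

\begin{definition}
For a normal matrix $D$, let
\begin{equation}
  \CT_D:=\{Z+[K,D] \ |\ ZD=DZ,\ K^*=-K\},
\end{equation}
and let $\Pi_D$ be the orthogonal projection onto this real subspace. For any matrix $E$, let
$\Gamma E$ denote the skew-Hermitian part of $[E,D^*]$.
\end{definition}

When $D$ has distinct eigenvalues, $\CT_D$ is the tangent space to $\CN$ at $D$. The real-linear
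map $\Gamma$ satisfies
\begin{equation}\label{eqn-adjoint}
  \ev{E,[K,D]}=\ev{\Gamma E,K}\qquad\text{whenever }K^*=-K .
\end{equation}

\begin{lemma}\label{lem-tangent}
Let $D=\diag(\lambda_1,\dots,\lambda_n)$. The orthogonal complement of $\CT_D$ consists of the matrices
$[H,D]$ with $H$ Hermitian, and for any $E=(e_{ij})$ we have
\begin{equation}\label{eqn-projection}
  \|\Pi_DE\|^2=\sum_{\lambda_i=\lambda_j}|e_{ij}|^2
  +\sum_{\lambda_i\ne\lambda_j}\frac{|(\Gamma E)_{ij}|^2}{|\lambda_i-\lambda_j|^2},
\end{equation}
where the sums are over ordered pairs $(i,j)$. If $E$ is upper triangular, then
$\|\Pi_DE\|^2\ge\frac12\|E\|^2$.
\end{lemma}
\begin{proof}
The entries with $\lambda_i=\lambda_j$ make up the commutant of $D$. Now fix a pair with
$d:=\lambda_j-\lambda_i\neq0$. In positions $(i,j)$ and $(j,i)$, the matrices $[K,D]$ have entries
$(dk,d\bar k)$ and the matrices $[H,D]$ have entries $(dh,-d\bar h)$, with $k,h\in\BC$ arbitrary.
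These are complementary orthogonal real planes in $\BC^2$. We have
\begin{equation}\label{eqn-gamma-entries}
  (\Gamma E)_{ij}=\tfrac12\left(\bar d\,e_{ij}+d\,\bar e_{ji}\right),
\end{equation}
and the component of $(e_{ij},e_{ji})$ in the first plane is given by $k=(\Gamma E)_{ij}/|d|^2$. This
proves (\ref{eqn-projection}). If $e_{ji}=0$, the two positions together contribute $|e_{ij}|^2/2$.
\end{proof}

\subsection{Normal Completions}

Taking $H=\diag(1,\dots,n)$ in (\ref{eqn-balance}), we find that every normal matrix satisfies
\begin{equation}\label{eqn-lower-mass}
  \sum_{i>j}|N_{ij}|^2\le\sum_{i>j}(i-j)|N_{ij}|^2=\sum_{i<j}(j-i)|N_{ij}|^2 .
\end{equation}

\begin{proposition}\label{prop-completion}
Every upper triangular matrix can be made normal by filling in the entries below the diagonal.
\end{proposition}
\begin{proof}
Consider pairs $(U,Z)$ with $U$ unitary and $Z$ diagonal. The unitary monomial matrices $P$ act freely by
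$(U,Z)\mapsto(UP,P^*ZP)$, and the quotient is a manifold of dimension $n^2+n$. This is also the real
dimension of the space of upper triangular matrices. Let $\pi[U,Z]$ be the upper triangular part of
$UZU^*$, diagonal included. By (\ref{eqn-lower-mass}) the smooth map $\pi$ is proper, so it has a
degree modulo $2$. Let $D$ be diagonal with distinct entries. By (\ref{eqn-lower-mass}) its only preimage is
$[1,D]$, and the formulas in Lemma \ref{lem-tangent} show that $d\pi$ is onto there. Hence the degree is
odd, and $\pi$ is surjective.
\end{proof}

\begin{proposition}\label{prop-laszlo}
For every $n\ge2$ we have $\kappa_n\le1-n/(n^2-n+2)$. In particular $\kappa_n\le1-1/n$, with
strict inequality for $n\ge3$.
\end{proposition}
\begin{proof}
Let $A=D+T$ be in Schur form with $\|T\|=1$, and put $x=|t_{1n}|^2$. Choose a normal matrix $N$ with
diagonal $D$ and with $N_{ij}=t_{ij}/(j-i+1)$ for $i<j$. By (\ref{eqn-lower-mass}),
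\begin{equation}\label{eqn-weighted}
  \nu(A)^2\le\sum_{i<j}\frac{(j-i)^2+(j-i)}{(j-i+1)^2}\,|t_{ij}|^2
  =1-\sum_{i<j}\frac{|t_{ij}|^2}{j-i+1}.
\end{equation}
So $g:=1-\nu(A)^2$ satisfies $g\ge x/n+(1-x)/(n-1)$, that is, $n(n-1)g\ge n-x$. We may instead apply
(\ref{eqn-weighted}) to the $2\times2$ principal submatrix on the indices $1,n$, and keep the other entries of $D$.
This gives $2g\ge x$. Adding the two inequalities proves the claim.
\end{proof}

\begin{remark}
To our knowledge Proposition \ref{prop-completion} is due to Friedland \cite{Friedland}; we have included
a proof for the reader's convenience. Weighted sums along the diagonals of the Schur form appear in
\cite{Laszlo}, and combining several normal approximants is the method of \cite{Barrlund}. We have not seen the
deduction above in print, but it may well be known, and we do not regard it as the contribution of this paper.
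The argument cannot give a dimension-free gain: for a cyclic permutation matrix, the squared norm of the
lower part can be $n-1$ times that of the upper part.
\end{remark}

\subsection{An Example}

\begin{example}\label{ex-cycle}
Let $C$ be the cyclic shift $e_1\mapsto e_2\mapsto\dots\mapsto e_n\mapsto e_1$, and let $H$ be diagonal with
entries $h_i=-(i-1)/(n-1)$. Then $A=C+[H,C]$ is a weighted cycle, with one weight equal to $2$ and the
others equal to $1-1/(n-1)$. We check that $C$ is a nearest normal matrix, using the multiplier
argument of Ruhe \cite{Ruhe}. The self-adjoint operator $X\mapsto[H,X]$ has spectrum in $[-1,1]$, so
\begin{equation}
  q(X)=\|A-X\|^2+\ev{X,[H,X]}
\end{equation}
is convex. Its gradient vanishes at $C$, and by (\ref{eqn-balance}) it agrees with $\|A-X\|^2$ on $\CN$.
Hence $\nu(A)^2=\|[H,C]\|^2=n/(n-1)$. On the other hand $A^n=p_nI$, where
$p_n=2(1-1/(n-1))^{n-1}\to2/e$, so that
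\begin{equation}
  \dep(A)^2=n+1+\frac1{n-1}-n\,p_n^{2/n}\longrightarrow3-2\log2 .
\end{equation}
Thus $\liminf\kappa_n\ge1/(3-2\log2)$. Together with Proposition \ref{prop-laszlo}, the cases $n=2,3$ give
$\kappa_2=1/2$ and $0.574<\kappa_3\le5/8$.
\end{example}

\section{A Uniform Gradient Inequality}\label{sec-gradient}

\subsection{The Inequality and Its Consequences}

If $D$ has distinct eigenvalues, the gradient at $D$ of the function $N\mapsto\|A-N\|^2$ on $\CN$ is
$-2\Pi_D(A-D)$. The following theorem bounds this gradient in terms of the height of the function above its
global minimum. Its proof occupies Section \ref{sec-proof}.

\begin{theorem}\label{thm-gradient}
For every $n$, every $A\in M_n(\BC)$ and every normal $D\in M_n(\BC)$,
\begin{equation}\label{eqn-gradient}
  \|\Pi_D(A-D)\|^3\le2^{32}\,\|A-D\|\left(\|A-D\|^2-\nu(A)^2\right).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm-main}
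Every square complex matrix $A$ satisfies
\begin{equation}
  \nu(A)^2\le\left(1-2^{-34}\right)\dep(A)^2 .
\end{equation}
\end{theorem}
\begin{proof}
Let $A=D+T$ be in Schur form, with $T\ne0$. By Lemma \ref{lem-tangent},
$\|\Pi_DT\|^3\ge2^{-3/2}\|T\|^3$. Then (\ref{eqn-gradient}) gives $\|T\|^2-\nu(A)^2\ge2^{-34}\|T\|^2$.
\end{proof}

Gabriel \cite{Gabriel} and Ruhe \cite{Ruhe} showed that if $D$ is a nearest normal matrix to $A$, then
$A=D+[H,D]$ for some Hermitian $H$. This is the case $\epsilon=0$ of the following statement.

\begin{corollary}
If $D$ is normal and $\|A-D\|^2\le(1+\epsilon)\nu(A)^2$, then there is a Hermitian matrix $H$ such that
\begin{equation}
  \|A-D-[H,D]\|\le2^{11}\epsilon^{1/3}\|A-D\| .
\end{equation}
\end{corollary}
\begin{proof}
By Lemma \ref{lem-tangent}, the minimum of the left hand side over $H$ is $\|\Pi_D(A-D)\|$. The right hand
side of (\ref{eqn-gradient}) is at most $2^{32}\epsilon\|A-D\|^3$.
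\end{proof}

\begin{remark}
The proof cuts the spectrum of $D$ into dyadic squares and uses two ways of moving inside $\CN$. Where
$A-D$ has singular values much larger than the side of the square, we create new eigenvectors by a
perturbation of small rank. Elsewhere we conjugate by a unitary close to the identity. Three of the devices have
well-known models in harmonic analysis. Averaging over shifted dyadic grids is used by Nazarov, Treil and
Volberg \cite{NTV}. Proposition \ref{prop-split} is in the spirit of Gundy's decomposition of a martingale, whose
noncommutative form is due to Parcet and Randrianantoanina \cite{PR}. Building a unitary one scale at a time, as
in Lemma \ref{lem-rotate}, is the idea of Tao's renormalization of wave maps \cite{Tao}. No results from these papers
are needed below.
\end{remark}

\subsection{Proof of the Gradient Inequality}\label{sec-proof}

We may assume that $D=\diag(\lambda_1,\dots,\lambda_n)$. Throughout this section we write
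\begin{equation}
  E=A-D,\qquad V=\Pi_DE,\qquad\gamma=\|E\|^2-\nu(A)^2,\qquad M=2^{13}.
\end{equation}
Expanding $\nu(A)^2\le\|E-(N-D)\|^2$, we see that
\begin{equation}\label{eqn-test}
  2\ev{E,N-D}-\|N-D\|^2\le\gamma\qquad\text{for every normal }N .
\end{equation}
This is the only property of $\gamma$ that we use.

Put $\ell_k=2^k\ell_0$ for $0\le k\le L$. We take $\ell_0>0$ so small, and then $L$ so large, that
$\|E\|_\infty\le\ell_L$ and $2\ell_0\le|\lambda_i-\lambda_j|\le\ell_L/4$ whenever $\lambda_i\ne\lambda_j$.
A point $\omega\in[0,\ell_L)^2$ determines nested grids in the plane. The squares of \emph{level $k$} are
the half-open squares of side $\ell_k$ with vertices in $\omega+\ell_k\mathbf{Z}^2$.

Let $\CB_k$ be the algebra of matrices whose $(i,j)$ entry vanishes unless $\lambda_i$ and $\lambda_j$ lie
in the same square of level $k$. These algebras increase with $k$, and $\CB_0$ is the commutant of $D$. The
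orthogonal projection $P_k$ onto $\CB_k$ keeps the diagonal blocks, so it does not increase the operator
norm. For $k\ge1$, let $\CF_k$ be the orthogonal complement of $\CB_{k-1}$ in $\CB_k$. The spaces $\CF_k$ are
mutually orthogonal, and $\CF_k$ is stable under multiplication by $\CB_{k-1}$ on either side. We put
\begin{equation}
  E_k=P_kE,\qquad F_k=E_k-E_{k-1}\in\CF_k .
\end{equation}
By (\ref{eqn-gamma-entries}), $\Gamma$ commutes with each $P_k$.

Let $D_k$ be obtained from $D$ by replacing each $\lambda_i$ with the centre of its square of level $k$. Then
$D_k$ is central in $\CB_k$ and $\|D-D_k\|_\infty\le\ell_k$. Consequently, in both the Frobenius norm and
the operator norm,
\begin{equation}\label{eqn-bernstein}
  \|[X,D]\|\le2\ell_k\|X\|,\qquad\|\Gamma X\|\le2\ell_k\|X\|\qquad\text{for }X\in\CB_k .
\end{equation}

We first choose the grids, and then prove four auxiliary statements valid for any choice.

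\begin{lemma}\label{lem-grid}
The point $\omega$ can be chosen so that
\begin{equation}
  \|V\|^2\le2\gamma+32\sum_{k=1}^L\ell_k^{-2}\|\Gamma F_k\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The first sum in (\ref{eqn-projection}) is $\|E_0\|^2$. Let $Y$ be the Hermitian or the skew-Hermitian part of
$E_0$, whichever has the larger norm. Then $D+Y$ is normal and $\ev{E,Y}=\|Y\|^2$, so (\ref{eqn-test}) gives
$\|E_0\|^2\le2\|Y\|^2\le2\gamma$.

For $\lambda_i\neq\lambda_j$, let $\ell_{ij}$ be the side of the smallest square of our grids containing both
points, with $\ell_{ij}=\infty$ if there is none. Then
\begin{equation}
  \sum_{k=1}^L\ell_k^{-2}\|\Gamma F_k\|^2=\sum_{\lambda_i\ne\lambda_j}\ell_{ij}^{-2}\,|(\Gamma E)_{ij}|^2 .
\end{equation}
Let $\omega$ be uniformly distributed. There is a level $k$ for which $x=|\lambda_i-\lambda_j|/\ell_k$ lies in
$[\frac14,\frac12)$. The two points share a square of that level with probability at least $(1-x)^2$. So the
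expectation of $|\lambda_i-\lambda_j|^2\ell_{ij}^{-2}$ is at least $x^2(1-x)^2\ge9/256>1/32$. Comparing with the
second sum in (\ref{eqn-projection}), we conclude that some $\omega$ has the required property.
\end{proof}

Matrices whose operator norms grow geometrically need not be orthogonal, but their sums obey a useful
substitute for Pythagoras' theorem. If $\|X_k\|_\infty\le b\,\ell_k$ for all $k$, then since
$\sum_{j<k}\ell_j\le\ell_k$ we have
\begin{equation}\label{eqn-sum}
  \Big\|\sum_kX_k\Big\|^2=\sum_k\Big\langle X_k,\;X_k+2\sum_{j<k}X_j\Big\rangle
  \le3b\sum_k\ell_k\|X_k\|_1 .
\end{equation}

For $t>0$ and a matrix with polar decomposition $X=U|X|$, put $\Theta_tX=U(|X|-t)_+$. This operation lowers
each singular value by $t$, stopping at zero. It maps each $\CB_k$ into itself, and
\begin{equation}\label{eqn-theta}
  \|X-\Theta_tX\|_\infty\le t,\qquad\ev{\Theta_tX,\,X-\Theta_tX}=t\,\|\Theta_tX\|_1 .
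\end{equation}

\begin{lemma}\label{lem-insert}
Let $N$ be normal with $\|N-zI\|_\infty\le\rho$ for some $z\in\BC$, and let $X$ be any matrix of the same
size. Suppose that exactly $r$ singular values of $X$ exceed $t>0$, and let $S$ be their sum. Then there is a normal
matrix $N'=N+\Delta$ such that
\begin{equation}
  \|N'-zI\|_\infty\le36\rho,\quad\|\Delta\|_\infty\le37\rho,\quad
  \|\Delta\|_1\le51r\rho,\quad\ev{X,\Delta}\ge\rho S .
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $z=0$ and $r>0$. The singular value decomposition gives a partial isometry $U$ of rank $r$ with
$\ev{X,U}=S$. Either the Hermitian or the skew-Hermitian part of $U$ has inner product at least $S/2$ with $X$;
call it $Y$. Then $Y$ is normal, $\|Y\|_\infty\le1$, $\|Y\|_1\le r$, and $Y$ has rank $p\le2r$.

Let $y_1,\dots,y_p$ be orthonormal eigenvectors of $Y$ spanning its range, and let $v_1,\dots,v_p$ be any
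orthonormal eigenvectors of $N$. Choose a unitary $W$ with $Wv_i=y_i$ which is the identity on the orthogonal
complement of the span of these $2p$ vectors. Each $y_i$ is an eigenvector of the normal matrix $WNW^*$, so this
matrix commutes with $Y$. Hence
\begin{equation}
  N'=WNW^*+35\rho\,Y
\end{equation}
is normal. The matrix $R=WNW^*-N=(W-I)NW^*+N(W^*-I)$ has rank at most $8r$, and $\|R\|_\infty\le2\rho$. Thus
$\|R\|_1\le16r\rho$, and the three norm estimates follow from $\Delta=R+35\rho Y$.

Finally, $\|\Theta_tX\|_1=S-rt\ge0$, so by (\ref{eqn-theta}),
\begin{equation}
  |\ev{X,R}|\le(S-rt)\|R\|_\infty+t\|R\|_1\le2\rho(S-rt)+16\rho rt\le16\rho S .
\end{equation}
Since $35\ev{X,Y}\ge17S$, we obtain $\ev{X,\Delta}\ge\rho S$.
\end{proof}

\begin{proposition}\label{prop-large}
Let $S_k$ be the sum of those singular values of $E_k$ which exceed $M\ell_k$. Then
$\sum_{k=0}^L\ell_kS_k\le7\gamma$.
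\end{proposition}
\begin{proof}
Let $J$ be the set of levels in one residue class modulo $7$. It is enough to show that
$\sum_{k\in J}\ell_kS_k\le\gamma$. Starting from $N=D$, we modify $N$ once for each $k\in J$, in increasing order.

Suppose that at the beginning of step $k$ the matrix $N$ is normal, lies in $\CB_k$, and satisfies
$\|N-D_k\|_\infty\le\ell_k$. This holds at the first step. In each diagonal block of $\CB_k$ apply Lemma
\ref{lem-insert}, with $z$ the centre of the square, $\rho=\ell_k$, $t=M\ell_k$, and $X$ the corresponding block
of $E_k$. The numbers $r$ add up to at most $S_k/(M\ell_k)$. So we obtain $\Delta_k\in\CB_k$ such that $N+\Delta_k$ is normal and
\begin{equation}
  \|\Delta_k\|_\infty\le37\ell_k,\qquad\|\Delta_k\|_1\le\frac{51S_k}M,\qquad
  \ev{E,\Delta_k}=\ev{E_k,\Delta_k}\ge\ell_kS_k .
\end{equation}
If $k+7\le L$, then
\begin{equation}
  \|N+\Delta_k-D_{k+7}\|_\infty\le36\ell_k+\|D_k-D_{k+7}\|_\infty
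  \le\left(\frac{36}{128}+\frac1{\sqrt2}\right)\ell_{k+7}<\ell_{k+7},
\end{equation}
so we may replace $N$ by $N+\Delta_k$ and continue.

The final normal matrix is $N=D+\sum_{k\in J}\Delta_k$. By (\ref{eqn-sum}),
\begin{equation}
  \|N-D\|^2\le\frac{3\cdot37\cdot51}{M}\sum_{k\in J}\ell_kS_k\le\sum_{k\in J}\ell_kS_k ,
\end{equation}
while $\ev{E,N-D}\ge\sum_{k\in J}\ell_kS_k$. Now apply (\ref{eqn-test}).
\end{proof}

\begin{proposition}\label{prop-split}
There are decompositions $F_k=F_k'+F_k''$, with $F_k',F_k''\in\CF_k$, such that
\begin{equation}
  \|F_k'\|_\infty\le2M\ell_k,\qquad\sum_{k=1}^L\|F_k''\|^2\le14M\gamma .
\end{equation}
\end{proposition}
\begin{proof}
Fix $k\ge1$, and put $t=M\ell_k$, $X=\Theta_tE_k$ and $Y=\Theta_tE_{k-1}$. Define
\begin{equation}
  F_k'=(1-P_{k-1})(E_k-X),\qquad F_k''=(1-P_{k-1})X .
\end{equation}
The bound on $F_k'$ follows from (\ref{eqn-theta}). Since $Y\in\CB_{k-1}$, we have $\|F_k''\|\le\|X-Y\|$ and
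$\ev{Y,E_k}=\ev{Y,E_{k-1}}$. Using (\ref{eqn-theta}) again,
\begin{equation}
  \ev{Y,X-Y}=\ev{Y,E_{k-1}-Y}-\ev{Y,E_k-X}\ge t\|Y\|_1-t\|Y\|_1=0 .
\end{equation}
Hence $\|F_k''\|^2\le\|X-Y\|^2\le\|X\|^2-\|Y\|^2$.

Let $\phi_k=\|\Theta_{M\ell_k}E_k\|^2$, so that $\|X\|^2=\phi_k$. For $s>t/2$ we have
$(s-t/2)^2-(s-t)_+^2\le ts$. Summing this over the singular values of $E_{k-1}$ which exceed $t/2$ gives
$\phi_{k-1}-\|Y\|^2\le tS_{k-1}$. Therefore
\begin{equation}
  \|F_k''\|^2\le\phi_k-\phi_{k-1}+2M\ell_{k-1}S_{k-1}.
\end{equation}
We have $\phi_L=0$ because $\|E_L\|_\infty\le\ell_L$. Summing over $k$ and applying Proposition
\ref{prop-large} completes the proof.
\end{proof}

It remains to move in the directions determined by the bounded parts $F_k'$. The sum of the generators $K_k$
below can have operator norm as large as $L\delta$, so we exponentiate them one at a time, from fine scales to coarse.

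\begin{lemma}\label{lem-rotate}
Let $K_k\in\CF_k$ be skew-Hermitian with $\|K_k\|_\infty\le\delta$ for $1\le k\le L$, and put
$\sigma=(\sum_k\ell_k^2\|K_k\|^2)^{1/2}$. Then there is a normal matrix $N$ such that
\begin{equation}
  \Big\|N-D-\sum_k[K_k,D]\Big\|\le8\delta\sigma .
\end{equation}
\end{lemma}
\begin{proof}
Put $N_0=D$, $N_k=e^{K_k}N_{k-1}e^{-K_k}\in\CB_k$, and $N=N_L$. The matrices $K_1,\dots,K_k$ commute with
$D_k$, so $X_k:=N_{k-1}-D_k$ is unitarily conjugate to $D-D_k$, and $\|X_k\|_\infty\le\ell_k$. Moreover
$N_k-N_{k-1}=e^{K_k}X_ke^{-K_k}-X_k$. It follows that $\|N_k-N_{k-1}\|_\infty\le2\delta\ell_k$, and summing
over the earlier levels,
\begin{equation}\label{eqn-drift}
  \|N_{k-1}-D\|_\infty\le2\delta\ell_k .
\end{equation}
By Taylor's formula,
\begin{align}
  N_k-N_{k-1}&=[K_k,D]+[K_k,N_{k-1}-D]+R_k,\\
  R_k&=\int_0^1(1-s)\,e^{sK_k}\,[K_k,[K_k,X_k]]\,e^{-sK_k}\,ds .
\end{align}
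Since $N_{k-1}-D\in\CB_{k-1}$, the term $[K_k,N_{k-1}-D]$ lies in $\CF_k$. By (\ref{eqn-drift}) its Frobenius norm is at
most $4\delta\ell_k\|K_k\|$. These terms are mutually orthogonal, so their sum has norm at most $4\delta\sigma$.
H\"older's inequality gives
\begin{equation}
  \|R_k\|_\infty\le2\delta^2\ell_k,\qquad\|R_k\|_1\le2\ell_k\|K_k\|^2,
\end{equation}
and so $\|\sum_kR_k\|^2\le12\delta^2\sigma^2$ by (\ref{eqn-sum}). As $4+\sqrt{12}<8$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gradient}]
We must show that $\|V\|^3\le2^{32}\gamma\|E\|$. Since $\|V\|\le\|E\|$, this certainly holds whenever
$\|V\|^2\le2^{32}\gamma$. Choose the grids as in Lemma \ref{lem-grid}, split each $F_k$ as in Proposition
\ref{prop-split}, and define $a,w,u\ge0$ by
\begin{equation}
  a^2=\sum_k\frac{\|\Gamma F_k\|^2}{\ell_k^2},\qquad
  w^2=\sum_k\frac{\|\Gamma F_k'\|^2}{\ell_k^2},\qquad
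  u^2=\sum_k\frac{\|\Gamma F_k''\|^2}{\ell_k^2}.
\end{equation}
These two results, together with (\ref{eqn-bernstein}) and the triangle inequality, give
\begin{equation}
  \|V\|^2\le2\gamma+32a^2,\qquad u^2\le56M\gamma,\qquad a\le2\|E\|,\qquad|a-w|\le u .
\end{equation}
There are two cases.

Case 1: $w\le2u$. Then $a\le3u$, so $\|V\|^2\le(2+288\cdot56M)\gamma\le2^{27}\gamma$, and we are done.

Case 2: $w>2u$. Then $w/2\le a\le3w/2$, and in particular $0<w\le4\|E\|$. Put
\begin{equation}
  \epsilon=\frac{w}{256M\|E\|}\le\frac1{64M},\qquad K_k=\epsilon\,\ell_k^{-2}\,\Gamma F_k'\in\CF_k .
\end{equation}
By (\ref{eqn-bernstein}) we have $\|K_k\|_\infty\le4M\epsilon$. Apply Lemma \ref{lem-rotate} with
$\delta=4M\epsilon$ and $\sigma=\epsilon w$. We obtain a normal matrix $N=D+G+R$, where $G=\sum_k[K_k,D]$ and
\begin{equation}
  \|R\|\le32M\epsilon^2w=\frac{\epsilon w^2}{8\|E\|}\le\frac{\epsilon w}2 .
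\end{equation}
The terms of $G$ are mutually orthogonal, so $\|G\|\le2\epsilon w$ by (\ref{eqn-bernstein}). By
(\ref{eqn-adjoint}) and the Cauchy--Schwarz inequality,
\begin{equation}
  \ev{E,G}=\epsilon\sum_k\ell_k^{-2}\ev{\Gamma F_k'+\Gamma F_k'',\Gamma F_k'}
  \ge\epsilon(w^2-uw)\ge\frac{\epsilon w^2}2 .
\end{equation}
Thus $\ev{E,N-D}\ge\frac38\epsilon w^2$ and $\|N-D\|\le\frac52\epsilon w$. Substituting in (\ref{eqn-test}), we find
\begin{equation}
  \gamma\ge\frac34\epsilon w^2-\frac{25}4\epsilon^2w^2\ge\frac{\epsilon w^2}2=\frac{w^3}{2^{22}\|E\|}.
\end{equation}
Finally, $\|V\|^2\le2\gamma+72w^2\le\max(18\gamma,81w^2)$. If the maximum is $18\gamma$ we are done, and otherwise
$\|V\|^3\le729w^3\le2^{32}\gamma\|E\|$.
\end{proof}

\section{Application to Operators}\label{sec-operators}

\subsection{Hilbert--Schmidt Operators}

For a Hilbert--Schmidt operator $A$ on a separable Hilbert space, let $\nu(A)$ be its distance from the normal
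Hilbert--Schmidt operators. We define $\dep(A)$ as before, using the non-zero eigenvalues with their algebraic multiplicities.

\begin{corollary}\label{cor-hs}
Every Hilbert--Schmidt operator satisfies $\nu(A)^2\le(1-2^{-34})\dep(A)^2$.
\end{corollary}
\begin{proof}
Choose finite rank projections $Q_m$ increasing to the identity, such that the range of $Q_m$ contains the generalized
eigenspaces for all eigenvalues of modulus at least $1/m$. Then $A_m=Q_mAQ_m$ tends to $A$ in the Hilbert--Schmidt norm.
It has those eigenvalues with at least the same multiplicities, so $\limsup\dep(A_m)\le\dep(A)$. Now apply Theorem
\ref{thm-main} to $A_m$, and use $\nu(A)\le\|A-A_m\|+\nu(A_m)$.
\end{proof}

\subsection{Finite Factors}

Let $\CM$ be a $\mathrm{II}_1$ factor with normalized trace $\Tr$, and put $\|X\|^2=\Tr(X^*X)$. The role of the
eigenvalues of $A\in\CM$ is played by its Brown measure $\mu_A$, a compactly supported probability measure on $\BC$
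with $\int z\,d\mu_A=\Tr A$ \cite{Brown}. Haagerup and Schultz \cite{HS} attach to each Borel set $B\subseteq\BC$ a projection
$Q(B)\in\CM$ of trace $\mu_A(B)$, increasing in $B$, with $AQ(B)=Q(B)AQ(B)$. When $\mu_A(B)>0$, the Brown measure of this
corner of $A$ is the normalized restriction of $\mu_A$ to $B$. As in \cite{DSZ}, these projections replace the Schur form.

\begin{corollary}\label{cor-factor}
For every $A\in\CM$ we have
\begin{equation}
  \inf_{N\in\CM\ \mathrm{normal}}\|A-N\|^2\le\left(1-2^{-34}\right)\left(\|A\|^2-\int|z|^2\,d\mu_A(z)\right).
\end{equation}
\end{corollary}
\begin{proof}
We first check that Lemma \ref{lem-tangent} and Theorem \ref{thm-gradient} hold in $\CM$ when
$D=\sum_i\lambda_ip_i$ for finitely many orthogonal projections $p_i$ with sum $1$. Read the entry $e_{ij}$ as the block
$p_iEp_j$, its conjugate as the adjoint, and its modulus as $\|p_iEp_j\|$. Read rank as the trace of the support
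projection. In Lemma \ref{lem-insert} put $r=\Tr q$ and $S=\Tr(|X|q)$, where $q$ is the spectral projection of $|X|$ for
$(t,\infty)$, and define $S_k$ in the same way. With one exception, the proofs use only the trace, polar decomposition,
functional calculus and H\"older's inequality, and are unchanged.

The exception is the choice of $W$ in Lemma \ref{lem-insert}, which now takes place in a corner of $\CM$, again a
$\mathrm{II}_1$ factor. There $\ev{X,Y}\ge S/2$, while only $35\ev{X,Y}\ge17S$ is needed. So we may replace $Y$ by $f(Y)$, for
a step function with $|f(y)|\le|y|$, and assume that $Y=\sum_jy_jf_j$ for finitely many orthogonal projections $f_j$ of total
trace at most $2r$. A maximal abelian subalgebra containing $N$ is diffuse, so it contains orthogonal projections $g_j$ with
$\Tr g_j=\Tr f_j$. In a finite factor there is then a unitary $W$ with $Wg_jW^*=f_j$ for all $j$, which is the identity off the
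supremum of all the $f_j$ and $g_j$. This supremum has trace at most $4r$, and $WNW^*$ commutes with $Y$. These are the two
properties of $W$ that were used.

Now let $\eta>0$. Up to a null set, divide the plane into finitely many Borel sets $B_i$ of positive $\mu_A$-measure and diameter
at most $\eta$. Let $\lambda_i$ be the barycentre of $\mu_A$ on $B_i$, and put
\begin{equation}
  p_i=Q(B_1\cup\dots\cup B_i)-Q(B_1\cup\dots\cup B_{i-1}),\qquad D=\sum_i\lambda_ip_i,\qquad E=A-D .
\end{equation}
Then $p_iEp_j=0$ for $i>j$. As in the proof of Theorem \ref{thm-main}, the infimum in the statement is therefore at most
$(1-2^{-34})\|E\|^2$. Since $\Tr(Ap_i)=\lambda_i\mu_A(B_i)$, we have
\begin{equation}
  \|E\|^2=\|A\|^2-\sum_i|\lambda_i|^2\mu_A(B_i)\le\|A\|^2-\int|z|^2\,d\mu_A(z)+\eta^2 .
\end{equation}
Letting $\eta\to0$ gives the result.
\end{proof}

\end{document}
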